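\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[BiLipschitz homogeneous geodesic manifolds: a short proof]
{A short proof that smoothly biLipschitz homogeneous geodesic manifolds are
locally sub-Riemannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns geodesic distances on manifolds that are homogeneous under
smooth biLipschitz maps. Let $d$ be a geodesic distance inducing the topology
of a homogeneous manifold $G/H$, and assume that some transitive subgroup of
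the Lie group $G$ consists of locally biLipschitz maps. Le Donne proved that
$d$ is then locally biLipschitz equivalent to the Carnot--Carath\'eodory
distance of an invariant bracket generating distribution.

We give a short, self-contained proof under the same hypotheses. The two main
estimates come from looking at a point where $d(a,\cdot)-\varphi$ is minimal.
A linear $\varphi$ bounds $d$ from below, and a quadratic $\varphi$ bounds it
from above. No curve has to be constructed or approximated.
\end{abstract}

\maketitle

\section{Introduction}

Carnot--Carath\'eodory spaces hold a central place in non-smooth geometry,
partly because symmetry alone forces them to appear. By a theorem of
Berestovski\u\i\ \cite{Be1,Be2}, a geodesic distance on a manifold whose
isometry group is transitive is an invariant sub-Finsler distance on a coset
space of a Lie group. See \cite[Theorem 6.4.1]{LD2} for a recent account, and
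\cite{Mon} for background on sub-Riemannian geometry.

It is natural to ask what survives when isometries are replaced by biLipschitz
maps. Le Donne answered this question when the maps belong to a Lie group that
acts smoothly. Our purpose is to give a simpler proof of his result.

\begin{thm}[{\cite[Theorem 1.1]{LD1}}]\label{main}
Let $X=G/H$, where $H$ is a closed subgroup of a Lie group $G$, and let $d$ be
a geodesic distance inducing the manifold topology of $X$. Assume that a
subgroup $G_S<G$ is transitive on $X$ and that each of its elements is locally
biLipschitz for $d$. Then $X$ carries a smooth, $G_S$-invariant, bracket
generating (that is, completely non-holonomic) distribution $\Delta$ such that
every Carnot--Carath\'eodory distance associated with $\Delta$ is locally
biLipschitz equivalent to $d$.
\end{thm}

Here a curve $\eta$ is \emph{horizontal} if it is absolutely continuous and
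$\dot\eta\in\Delta$ almost everywhere. Given a continuously varying norm
$\|\cdot\|$ on $\Delta$, the Carnot--Carath\'eodory distance $d_\Delta(p,q)$ is
the infimum of $\int\|\dot\eta\|$ over the horizontal curves from $p$ to $q$.
Lie groups are second countable and may be disconnected. Remark~\ref{count}
shows that second countability can be dropped.

The subgroup $G_S$ need not be closed, and no bound on the biLipschitz
constants is assumed. For this reason one cannot simply pass to an invariant
distance and quote Berestovski\u\i's theorem.

The proof in \cite{LD1}, the only one we know of, first enlarges $G$ to a Lie
group that is closed and embedded in the homeomorphism group of $X$. Two
category arguments then provide maps with controlled derivatives. The distance
is bounded from below by building chains of points. The velocities of
rectifiable curves are shown to form vector spaces by taking limits of zig-zag
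curves, and these spaces form a $C^1$ bundle by the theorem of Repov\v s,
Skopenkov and \v S\v cepin \cite{RSS}. Finally, the distance is bounded from
above by an Euler scheme that follows a given horizontal curve.

We replace the chains, the zig-zags and the Euler scheme with one consequence of
the triangle inequality: \emph{if $d(a,\cdot)-\varphi$ is minimal at $x$, then
$\varphi(y)-\varphi(x)\le d(x,y)$.} Homogeneity lets us use this inequality
without knowing where $x$ is. The resulting condition on $\nabla\varphi(x)$
passes to linear combinations of velocities, so we may define $\Delta$ as their
span. Moreover, we run a single category argument, inside $G$ itself. It yields
a compact subset of $G$, which makes both the enlargement of $G$ and \cite{RSS}
unnecessary.

Several ideas are borrowed. From \cite{LD1} we keep the overall plan, the use of
Baire's theorem and of velocities of Lipschitz curves, the easy inequality of
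Section~\ref{first}, and the passage to a closed subgroup to get smoothness.
Touching a continuous function by smooth ones is the method of viscosity
solutions \cite{CL}, and the quadratic penalty of Section~\ref{second} is an
inf-convolution \cite{LL}. Proposition~\ref{upper} is an instance of a principle
known in control theory, that subgradient inequalities give monotonicity along
the trajectories of a Lipschitz differential inclusion \cite{CLSW,BCM}. We prove
what we need directly. Touching at one point and spreading the conclusion by
homogeneity also occurs, for subsets of $\R^n$, in \cite{Sk}. Our contribution
is to apply these devices to $d$ itself.

Besides Baire's theorem and one-variable real analysis, the proof uses three
textbook facts \cite{Lee}. A closed subgroup of a Lie group is an embedded Lie
subgroup (Cartan). The orbit maps of a smooth transitive action of a Lie group
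are submersions. A smooth involutive sub-bundle of the tangent bundle is locally
spanned by coordinate vector fields (Frobenius).

\subsection{Outline of the proof of Theorem \ref{main}}
\begin{itemize}
\item[Step 1.] Find a compact set of uniformly biLipschitz elements of $G$,
with derivatives near the identity, that is transitive on a small ball.
\item[Step 2.] Use a linear $\varphi$ to see that $d$ dominates the Euclidean
distance on this ball. It follows that geodesics are horizontal and that
$d_\Delta\le Cd$.
\item[Step 3.] Deduce from the compactness in Step 1 that $\Delta$ is smooth,
and from Step 2 that it is bracket generating.
\item[Step 4.] Use a quadratic $\varphi$ to see that $d\le Cd_\Delta$.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{crit} states a local criterion in which no Lie group appears.
Sections~\ref{low}--\ref{equiv} prove it, and so carry out Steps 2 and 4.
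Section~\ref{lie} contains Steps 1 and 3 and concludes the proof.

\section{A local criterion}\label{crit}

In Sections \ref{crit}--\ref{equiv}, $X$ is a smooth manifold of dimension
$n\ge1$, and $d$ is a geodesic distance inducing its topology. We identify the
domain of a chart with $\R^n$. We write $|\cdot|$ for the Euclidean norm and for
the operator norm, and $B_d(p,r)$ for the open balls of $d$. The words Lipschitz
and biLipschitz refer to $d$ when they are applied to curves in $X$ or to maps
of $X$.

For $p\in X$, define a linear subspace of $T_pX$ by
\begin{equation}\label{Delta}
\Delta_p:=\Span\{\dot\gamma(0)\},
\end{equation}
where $\gamma$ ranges over the Lipschitz curves, defined on an open interval
around $0$, that are differentiable at $0$ and satisfy $\gamma(0)=p$.

\begin{thm}\label{criterion}
Let $U\subset\R^n$ be a closed Euclidean ball, let $L\ge1$, and let $\F$ be a
family of diffeomorphisms of $X$ with the following properties.
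\begin{description}
\item[(F1) Transitivity] For all $p,q\in U$, some $f\in\F$ sends $p$ to $q$.
\item[(F2) Uniform distortion] Every $f\in\F$ is $L$-biLipschitz on $U$.
\item[(F3) Derivatives near the identity] Every $f\in\F$ maps $U$ into $\R^n$
and satisfies $|Df_x-\Id|\le\frac12$ for all $x\in U$.
\end{description}
If $\Delta$ is a smooth sub-bundle of $TX$, then each distance $d_\Delta$ is
biLipschitz equivalent to $d$ on a neighborhood of the center of $U$.
\end{thm}

Sections \ref{low} and \ref{distr} assume only (F1)--(F3). The smoothness of
$\Delta$ is first used in Section~\ref{second}. Translating and dilating the
chart does not affect the hypotheses, so we take $U$ to be the closed unit ball
centered at $0$. Integrating (F3) along a segment gives
\begin{equation}\label{affine}
|f(q)-f(p)-(q-p)|\le\tfrac12|q-p|\qquad (f\in\F,\ p,q\in U).
\end{equation}
Our main tool is the following. Let $a\in X$ and $\varphi\colon U\to\R$. If
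$d(a,\cdot)-\varphi$ attains its minimum over $U$ at $x$, then
\begin{equation}\label{touch}
\varphi(y)-\varphi(x)\le d(a,y)-d(a,x)\le d(x,y)\qquad(y\in U).
\end{equation}

\section{The geodesic distance dominates the Euclidean one}\label{low}

We first apply \eqref{touch} to a linear function.

\begin{prop}\label{lower}
There is $C_1$ such that $|q-p|\le C_1d(p,q)$ for all $p,q\in U$.
\end{prop}

\begin{proof}
By compactness,
\[
c:=\min\{d(p,q):p,q\in U,\ |q-p|\ge\tfrac13\}>0 .
\]
We claim that $C_1:=4L/c$ works. This is clear if $|q-p|\ge\frac13$, since
$|q-p|\le2$. So let $0<|q-p|<\frac13$, and put
\[
\varphi(y):=\frac c2\Big\langle y,\frac{q-p}{|q-p|}\Big\rangle .
\]
Let $x$ minimize $d(0,\cdot)-\varphi$ over $U$. Comparison with the value at $0$
gives $d(0,x)\le\varphi(x)<c$, whence $|x|<\frac13$. Choose $f\in\F$ with
$f(p)=x$. By \eqref{affine} we have $|f(q)-x|<\frac12$, so $f(q)\in U$. Now
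\eqref{affine}, \eqref{touch} and (F2) give, in this order,
\[
\frac c4|q-p|\le\varphi(f(q))-\varphi(f(p))\le d(f(p),f(q))\le L\,d(p,q).
\qedhere
\]
\end{proof}

\section{The distribution spanned by the velocities}\label{distr}

Definition \eqref{Delta} has two immediate consequences.

\begin{lem}\label{basic}
\textup{(a)} If a diffeomorphism $f$ of $X$ is biLipschitz near $p$, then
$Df_p\Delta_p=\Delta_{f(p)}$.

\textup{(b)} A geodesic from $p$ to $q$ that lies in $U$, parametrized by
$d$-length, is horizontal and has Euclidean length at most $C_1d(p,q)$.
\end{lem}

\begin{proof}
(a) Near $p$ and $f(p)$, respectively, the maps $f$ and $f^{-1}$ preserve the
class of curves used in \eqref{Delta}.

(b) By Proposition~\ref{lower}, the geodesic is $C_1$-Lipschitz for the
Euclidean distance. Hence it is absolutely continuous and differentiable almost
everywhere. At interior times of differentiability, its velocity is in $\Delta$
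by \eqref{Delta}.
\end{proof}

For $x\in U$, let $P_x$ be the orthogonal projection of $\R^n$ onto $\Delta_x$.
The next lemma is the infinitesimal form of \eqref{touch}.

\begin{lem}\label{gradient}
There is $C_2$ with the following property. If $a\in X$,
$\varphi\in C^1(\R^n)$, and $d(a,\cdot)-\varphi$ attains its minimum over $U$ at
a point $x\in\Int U$, then $|P_x\nabla\varphi(x)|\le C_2$.
\end{lem}

\begin{proof}
Fix curves $\gamma_1,\dots,\gamma_k$ as in \eqref{Delta} whose velocities
$v_i=\dot\gamma_i(0)$ form a basis of $\Delta_0$. After linear changes of
parameter, they are $1$-Lipschitz. Fix also $A$ such that
$\sum|b_i|\le A\,|\sum b_iv_i|$ for all $b\in\R^k$.

Given $a$, $\varphi$ and $x$, set $\xi:=\nabla\varphi(x)$ and choose $f\in\F$
with $f(0)=x$. For small $|s|$, both $\gamma_i(s)$ and $f(\gamma_i(s))$ lie in
$U$. So \eqref{touch} and (F2) give
\[
\varphi(f(\gamma_i(s)))-\varphi(x)\le d\big(f(0),f(\gamma_i(s))\big)\le L|s|.
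\]
Letting $s\to0$ from both sides, we get $|\langle\xi,Df_0v_i\rangle|\le L$. By
linearity, $|\langle\xi,Df_0v\rangle|\le AL|v|$ for all $v\in\Delta_0$. By
Lemma~\ref{basic}(a) and (F3), every unit vector of $\Delta_x$ equals $Df_0v$
for some $v\in\Delta_0$ with $|v|\le2$. Hence $|P_x\xi|\le2AL=:C_2$.
\end{proof}

\section{The biLipschitz equivalence}\label{equiv}

We now prove Theorem~\ref{criterion}. Fix a continuous norm $\|\cdot\|$ on
$\Delta$. Choose $\kappa$ such that $\kappa^{-1}|v|\le\|v\|\le\kappa|v|$ on
$\Delta|_U$, and $r>0$ such that $B_d(0,3r)\subset\Int U$. For
$p,q\in B_d(0,r)$, the triangle inequality gives
\begin{equation}\label{inside}
\{y\in X:d(p,y)\le d(p,q)\}\subset\Int U .
\end{equation}
We compare $d$ and $d_\Delta$ at such a pair of points.

\subsection{The bound on $d_\Delta$}\label{first}
A geodesic from $p$ to $q$ stays in $U$, by \eqref{inside}. So
Lemma~\ref{basic}(b) gives $d_\Delta(p,q)\le\kappa C_1d(p,q)$.

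\subsection{The bound on $d$}\label{second}
Here we use a quadratic function whose center moves along a horizontal curve.

\begin{prop}\label{upper}
If $\eta$ is a horizontal curve in $\Int U$ of Euclidean length $T$, then the
$d$-distance between its endpoints is at most $C_2T$.
\end{prop}

\begin{proof}
Parametrize $\eta$ on $[0,T]$ by Euclidean arc length, which keeps it
horizontal, and put $a:=\eta(0)$. Since $\Delta$ is smooth, there is $M>0$ such
that $|P_x-P_y|\le M|x-y|$ for all $x,y\in U$. For $\lambda>0$, define
\[
\Phi(t,y):=d(a,y)+\lambda e^{-2Mt}|y-\eta(t)|^2,
\qquad
w(t):=\min_{y\in U}\Phi(t,y).
\]
Then $w(0)=0$. The functions $\Phi(\cdot,y)$, $y\in U$, have a common Lipschitz
constant, so $w$ is Lipschitz. We have $w(t)\le\Phi(t,\eta(t))\le\diam_dU$, and
therefore every minimizer $x$ of $\Phi(t,\cdot)$ satisfies
\begin{equation}\label{close}
|x-\eta(t)|^2\le\lambda^{-1}e^{2MT}\diam_dU .
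\end{equation}
Take $\lambda$ so large that \eqref{close} forces $x\in\Int U$, for every
$t\in[0,T]$.

For almost every $t\in(0,T)$, both $w$ and $\eta$ are differentiable at $t$, and
$\dot\eta(t)$ is a unit vector of $\Delta_{\eta(t)}$. Fix such a $t$ and a
minimizer $x$ of $\Phi(t,\cdot)$. Lemma~\ref{gradient}, applied to
$\varphi(y)=-\lambda e^{-2Mt}|y-\eta(t)|^2$, says that
\[
|P_x\xi|\le C_2,\qquad\text{where }\ \xi:=2\lambda e^{-2Mt}(\eta(t)-x).
\]
The function $\Phi(\cdot,x)-w$ is nonnegative and vanishes at $t$, so its
derivative at $t$ is zero. Thus
\begin{align*}
w'(t)&=\langle\xi,\dot\eta(t)\rangle-M|\eta(t)-x|\,|\xi|\\
&\le|P_{\eta(t)}\xi|-M|\eta(t)-x|\,|\xi|\ \le\ |P_x\xi|\ \le\ C_2 .
\end{align*}
Integrating, we find $w(T)\le C_2T$. So a minimizer $x_\lambda$ of
$\Phi(T,\cdot)$ satisfies $d(a,x_\lambda)\le C_2T$. As $\lambda\to\infty$, we
have $x_\lambda\to\eta(T)$ by \eqref{close}. Hence $d(a,\eta(T))\le C_2T$.
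\end{proof}

Now take any horizontal curve from $p$ to $q$, and stop it when its
$d$-distance from $p$ first equals $d(p,q)$. The stopped curve lies in $\Int U$,
by \eqref{inside}. By Proposition~\ref{upper}, its $\|\cdot\|$-length is at
least $d(p,q)/(\kappa C_2)$. Therefore $d(p,q)\le\kappa C_2d_\Delta(p,q)$, and
Theorem~\ref{criterion} is proved.\qed

\section{The case of a Lie group action}\label{lie}

From now on $G$, $G_S$, $X$ and $d$ are as in Theorem~\ref{main}, and $\Delta$
is defined by \eqref{Delta}. We assume $n=\dim X\ge1$, since otherwise $X$ is a
point. By Lemma~\ref{basic}(a), whose proof does not use $\F$, the distribution
$\Delta$ is $G_S$-invariant. In particular, it has constant rank.

\subsection{Finding a compact transitive family}

\begin{lem}\label{baire}
There are a closed ball $U$ in a chart of $X$, a constant $L$, and a compact set
$\F\subset G$ that satisfy \textup{(F1)--(F3)}.
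\end{lem}

\begin{proof}
Fix a chart $\R^n\subset X$, let $B$ be its closed unit ball, and fix $o\in X$.
Since the action is smooth, the set
\[
W:=\{g\in G: g(B)\subset2B,\ |Dg_x-\Id|\le\tfrac12\text{ for all }x\in B\}
\]
is a neighborhood of the identity. Choose a compact neighborhood $Q$ of the
identity with $Q^{-1}Q\subset W$, and cover $G$ by countably many translates
$g_jQ$. For integers $m\ge1$, put
\[
K_{j,m}:=\{g\in g_jQ: g\text{ is $m$-biLipschitz on }2B\}.
\]
These sets are compact, because $g\mapsto d(gp,gq)$ is continuous for all $p,q$.
They cover $G_S$, because a locally biLipschitz homeomorphism is biLipschitz on
each compact set. As $G_S$ is transitive, the compact sets $K_{j,m}^{-1}o$ cover
$X$. By Baire's theorem, there is $K=K_{j,m}$ such that $K^{-1}o$ contains a
closed ball $U\subset B$ of positive radius.

Let $\F:=K^{-1}K$. This set is compact and lies in $Q^{-1}Q\subset W$, which
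gives (F3). Given $p,q\in U$, there are $g,h\in K$ with $gp=o=hq$. Then
$h^{-1}g$ sends $p$ to $q$, which gives (F1). Finally, let $f=h^{-1}g$ with
$g,h\in K$. We have $f(U)\subset2B$ and $hf=g$, and both $g$ and $h$ are
$m$-biLipschitz on $2B$. So (F2) holds with $L=m^2$.
\end{proof}

As before, we normalize the chart so that $U$ is the unit ball centered at $0$.

\subsection{Regularity of the distribution}

\begin{lem}\label{smooth}
The distribution $\Delta$ is smooth and bracket generating.
\end{lem}

\begin{proof}
Let $p_i\to0$ in $U$, and choose $f_i\in\F$ with $f_i(0)=p_i$. Every subsequence
of $(f_i)$ has a further subsequence that converges in $G$ to some $f\in\F$, and
necessarily $f(0)=0$. Along it, Lemma~\ref{basic}(a) gives
\[
\Delta_{p_i}=(Df_i)_0\Delta_0\longrightarrow Df_0\Delta_0=\Delta_0 .
\]
So $\Delta$, viewed as a section of the Grassmann bundle, is continuous at $0$.
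By $G_S$-invariance it is continuous everywhere. The elements of $G$ that
preserve $\Delta$ therefore form a closed subgroup, which is a Lie group by
Cartan's theorem. This subgroup contains $G_S$, so it is transitive, and its
orbit map $g\mapsto g(0)$ is a surjective submersion. For a smooth local section
$x\mapsto g_x$ of this map we have $\Delta_x=(Dg_x)_0\Delta_0$. Hence $\Delta$
is smooth.

Let $E_x\subset T_xX$ be spanned by the values at $x$ of the smooth local
sections of $\Delta$ and of their iterated brackets. Then $E$ is
$G_S$-invariant and so has constant rank. Near each point it has a frame made of
such vector fields, so it is a smooth involutive sub-bundle. Suppose that
$E\ne TX$. By the Frobenius theorem, on a small ball $B_d(0,\rho)\subset U$
there is a nonconstant smooth function $u$ whose differential vanishes on $E$.
But every point of this ball is joined to $0$ by a geodesic inside the ball, and
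this geodesic is horizontal by Lemma~\ref{basic}(b). So $u$ is constant, a
contradiction.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}
We have shown that $\Delta$ is $G_S$-invariant, smooth and bracket generating.
By Lemma~\ref{baire} and Theorem~\ref{criterion}, every Carnot--Carath\'eodory
distance of $\Delta$ is biLipschitz equivalent to $d$ near $0$.

Fix one such distance $d_\Delta$, defined by a norm $\|\cdot\|$, and a point
$x\in X$. Choose $g\in G_S$ with $g(0)=x$. The function
$(p,q)\mapsto d_\Delta(gp,gq)$ is the Carnot--Carath\'eodory distance of
$\Delta$ for the norm $v\mapsto\|Dg\,v\|$. For $p,q$ near $0$ it is thus
comparable to $d(p,q)$, which in turn is comparable to $d(gp,gq)$. Hence
$d_\Delta$ and $d$ are biLipschitz equivalent near $x$.\qed

\begin{rem}\label{count}
The theorem remains true if $G$ has uncountably many components. The following
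reduction uses essentially the group of \cite[Section 6.1]{LD1}. The orbits of
the identity component $G^0$ are open and $X$ is connected. So $G=G^0H$ and
$X=G^0/H'$, where $H':=H\cap G^0$. Taking differentials identifies the
automorphisms of $G^0$ with a closed linear group, which acts smoothly on $G^0$
\cite[Chapter IV]{Ch}. Let $\mathcal A$ be the closed subgroup of those that
preserve $H'$. The second countable Lie group $G^0\rtimes\mathcal A$ acts
smoothly on $X$ by $(a,\alpha)\cdot bH'=a\alpha(b)H'$. An element $ah\in G^0H$
acts as the pair $(a,\ b\mapsto hbh^{-1})$. We may therefore replace $G$ by
$G^0\rtimes\mathcal A$, and $G_S$ by the subgroup of pairs that act as elements
of $G_S$.
\end{rem}

\end{document}
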